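\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POmega}{\mathrm{P}\Omega}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\sA}{\mathsf{A}}
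\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\title{The classification of edge-primitive $3$-arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite edge-primitive $3$-arc-transitive graphs, completing the classification begun by Giudici and King. Apart from complete bipartite graphs, they are incidence graphs from four families of buildings, two infinite families of valency seven, and seven further graphs.
\end{abstract}

\maketitle

A graph is \emph{edge-primitive} if its automorphism group is primitive on edges. It is \emph{$s$-arc-transitive} if this group is transitive on the walks $(v_0,\dots,v_s)$ with $v_i\neq v_{i+2}$ for all $i$. Weiss \cite{Weiss} found the four cubic edge-primitive graphs, and the general theory was developed by Giudici and Li \cite{GL}. The edge-primitive graphs of valency four and five were determined by Guo, Feng and Li \cite{GFL4,GFL5}, and the $4$-arc-transitive ones by Li and Zhang \cite{LZ}. All of these have soluble edge-stabilisers, and Han, Liao and Lu \cite{HLL} went on to treat the $2$-arc-transitive graphs with this property.

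Lu \cite{Lu} proved that the automorphism group of an edge-primitive $2$-arc-transitive graph of valency at least three is almost simple, unless the graph is complete bipartite. Giudici and King \cite{GK} then set out to find all the $3$-arc-transitive examples. They dealt with alternating and sporadic socles, and with classical socles when a vertex-stabiliser is faithful on the neighbourhood. This left the classical groups with an unfaithful vertex-stabiliser, and the exceptional groups of Lie type. We settle both cases, and find that some graphs must be added in the faithful classical case.

\begin{bigthm}\label{thm:main}
A finite connected graph of valency $d\geqslant 3$ is edge-primitive and $3$-arc-transitive if and only if it is isomorphic to one of the following.
\begin{enumerate}[\rm(a)]
\item The complete bipartite graph $\mathrm{K}_{d,d}$.
\item The incidence graph of the subspaces of dimensions $m$ and $m+1$ in $\F_q^{2m+1}$, where $m\geqslant 1$ and $d=(q^{m+1}-1)/(q-1)$.
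\item The incidence graph of the symplectic quadrangle of order $q=2^f$, of the split Cayley hexagon of order $q=3^f$, or of the lines and planes of the building of $\sF_4(q)$ with $q=2^f$. Here $d=q+1$, $q+1$ or $q^2+q+1$ respectively.
\item One of the four $4$-arc-transitive graphs in \cite{LZ} with automorphism group $\PSL_2(17)$, $\mathrm{M}_{12}.2$, $\mathrm{J}_3.2$ or $\mathrm{Ru}$. Here $d=3,4,5$ or $6$ respectively.
\item The graph $\Gamma(T,S)$ of Construction \ref{con:seven}, with $(T,S)$ as in Table \ref{tab:seven}. Here $d=7$.
\end{enumerate}
\end{bigthm}

\begin{table}[ht]
\caption{The graphs $\Gamma(T,S)$, with edge-stabiliser $E$ and vertex-stabiliser $H$}
\label{tab:seven}
\centering
\begin{tabular}{ccccl}
$T$ & $\hat S$ & $E$ & $H$ & Conditions\\ \hline \\[-2.3ex]
$\mathrm{O'N}$ & & $\PGL_2(9)$ & $\rA_7$ & \\
$\PSU_3(5)$ & $3.\rA_6$ & $\Aut(\rA_6)$ & $\rS_7$ & \\
$\POmega_{10}^-(7)$ & $\rA_6$ & $\Aut(\rA_6)$ & $\rS_7$ & \\
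$\PSL_6^\epsilon(p)$ & $3.\rA_6$ & $\Aut(\rA_6)$ & $\rS_7$ & $p\geqslant 7$, \ $p\equiv\epsilon \pmod 3$\\
$\PSL_6^\epsilon(p)$ & $6.\rA_6$ & $\PGL_2(9)$ & $\rA_7$ & $p\equiv\pm1\pmod 8$, \ $p\equiv\epsilon\pmod 3$\\
$\PSL_6(p^2)$ & $6.\rA_6$ & $\Aut(\rA_6)$ & $\rS_7$ & $p\geqslant5$, \ $p\equiv\pm3\pmod 8$\\ \hline
\end{tabular}
\end{table}

In Table \ref{tab:seven}, $p$ is a prime, $\epsilon=\pm1$, and $\PSL_6^\epsilon$ means $\PSL_6$ or $\PSU_6$ accordingly. In the first row $S\cong\rA_6$ is the socle of a maximal subgroup of $\mathrm{O'N}.2$. In the others $S\cong \rA_6$ is the image of a group $\hat S$ acting faithfully and absolutely irreducibly on the natural module. In each case $S$ is unique up to conjugacy in $\Aut(T)$.

\begin{rem}
The first row is due to Lu \cite{Lu}, the second is the Hoffman--Singleton graph, and the remaining rows are essentially due to Giudici and King. However, the fourth row appears in \cite[Table~2]{GK} only for $p\equiv 7,11,13,17\pmod{24}$. (We refer throughout to the arXiv version.) The other primes were discarded there for want of a maximal subgroup containing $\rS_7$, but Lemma \ref{lem:seven} produces the required subgroup $\rS_7$ directly. The graphs with $p\equiv 1,5,19,23\pmod{24}$, the first of which has $T=\PSL_6(19)$, appear to be new.
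\end{rem}

\begin{rem}
It follows that, except for $\mathrm{K}_{d,d}$, the valency is always the number of points of a finite projective space. It is at most seven if the graph is not bipartite.
\end{rem}

The main obstacle is that the maximal subgroups of $\sE_7(q)$ and $\sE_8(q)$ are not all known. In particular, the socle $\rA_6$, which is the one that occurs in the faithful case, has not been ruled out \cite{CrAlt,CrE7}. Our second result gets round this.

\begin{bigthm}\label{thm:exc}
Let $G$ be an almost simple exceptional group of Lie type, and let $E$ be a maximal subgroup of $G$ isomorphic to $\PGL_2(9)$, $\mathrm{M}_{10}$ or $\Aut(\rA_6)$. Then $\soc(E)$ lies in no subgroup of $G$ isomorphic to $\rA_7$.
\end{bigthm}

Section \ref{sec:prelim} sets up notation and disposes of soluble edge-stabilisers. In Section \ref{sec:unfaithful} we treat unfaithful local actions, by showing that the edge-stabiliser has exactly two nonabelian composition factors and interchanges them. Section \ref{sec:classical} constructs the graphs of valency seven. Section \ref{sec:exceptional} proves Theorem \ref{thm:exc} and ends with the proof of Theorem \ref{thm:main}. The results we quote depend on the classification of finite simple groups, and some depend on computer calculations. The new arguments use no computer.

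\section{Preliminaries}\label{sec:prelim}

Our notation for finite groups is that of \cite{Atlas}, except that Lie types are printed as $\sA_n,\sB_n$ and so on. We write $\Rad(X)$ for the soluble radical of a group $X$, and $X^\infty$ for the last term of its derived series. Ordinary and Brauer characters of $\rA_6$, $\rA_7$ and their covers are taken from \cite{Atlas,Brauer}.

\begin{hyp}\label{hyp}
Let $\Gamma$ be a finite connected edge-primitive $3$-arc-transitive graph of valency $d\geqslant3$ that is not complete bipartite. Let $G=\Aut(\Gamma)$, which is almost simple by \cite{Lu}, and let $T=\soc(G)$. For an edge $\{u,v\}$ put $E=G_{\{u,v\}}$, $H=G_v$ and $A=G_{uv}$, and choose $g\in E\setminus A$. Let $K$ and $K'=K^g$ be the kernels of $G_v$ and $G_u$ on the neighbourhoods $\Gamma(v)$ and $\Gamma(u)$.
\end{hyp}

\begin{lem}\label{lem:basic}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}[\rm(i)]
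\item No nontrivial subgroup of $A$ is normalised by both $H$ and $E$.
\item If $x\in\Gamma(v)\setminus\{u\}$ then $A=A_xA_x^g$. Moreover, $(d-1)^2$ divides $|A|$.
\item The order of $K\cap K'$ is a prime power.
\item If $K=1$ then $d=7$, $\soc(H)\cong \rA_7$, and $E\cong\PGL_2(9)$, $\mathrm{M}_{10}$ or $\Aut(\rA_6)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $G=\langle H,E\rangle$. Part (ii) holds because $A$ is transitive on $(\Gamma(v)\setminus\{u\})\times(\Gamma(u)\setminus\{v\})$. Part (iii) is the Thompson--Wielandt theorem \cite{Gar}, and (iv) is \cite[Lemma~4.1]{Lu}.
\end{proof}

The graphs in parts (a)--(d) of Theorem \ref{thm:main} are all well known.

\begin{lem}\label{lem:examples}
The graphs in Theorem \ref{thm:main}(a)--(d) are edge-primitive and $3$-arc-transitive.
\end{lem}

\begin{proof}
The group $\rS_d\wr\rS_2$ is primitive on the edges of $\mathrm{K}_{d,d}$ and transitive on its $3$-arcs. The generalised polygons and the graphs in (d) are covered by \cite{LZ}.

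Let $T$ be $\PSL_{2m+1}(q)$ with $m\geqslant2$, or $\sF_4(q)$ with $q$ even; in the latter case put $m=2$. Let $i,i'$ be the two middle nodes of the diagram. The graph is the coset graph of the maximal parabolic subgroups $T_v=P_i$ and $T_u=P_{i'}$. Since $\Aut(T)$ interchanges $i$ and $i'$, the normaliser of $P_i\cap P_{i'}$ is maximal in $\Aut(T)$.

The nodes on the same side as $i$ give a subgroup $\SL_{m+1}(q)$ of $T_u$, which acts on $\Gamma(u)$ as on the points of a projective space. The kernel of $T_v$ on $\Gamma(v)$ contains those root subgroups of this $\SL_{m+1}(q)$ that lie in $P_i$. They generate $q^m{:}\SL_m(q)$, which is transitive on $\Gamma(u)\setminus\{v\}$. Hence the graph is $3$-arc-transitive.
\end{proof}

\begin{prop}\label{prop:soluble}
Assume Hypothesis \ref{hyp}. If $E$ is soluble then $\Gamma$ is as in Theorem \ref{thm:main}(b), (c) or (d).
\end{prop}

\begin{proof}
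By \cite{LZ}, the edge-primitive $4$-arc-transitive graphs are the generalised polygons in (b) and (c) and the graphs in (d). If $d\leqslant5$, the lists in \cite{Weiss,GFL4,GFL5} show that $\Gamma$ is $4$-arc-transitive. If $d\geqslant 6$ and $\Gamma$ is not $4$-arc-transitive, then $(G,E,H,d)$ is listed in \cite[Theorem~1.1 and Table~1]{HLL}.

Discarding complete graphs and the rows in which $(d-1)^2$ does not divide $|A|$ leaves the socles $\PSL_5(2)$, $\PSL_5(3)$, $\sF_4(2)$ and $\PSL_4(3)$, each with $H$ parabolic. The first three give graphs in (b) and (c). The last gives the point-plane incidence graph of $\mathrm{PG}(3,3)$, which has a $4$-cycle. But a connected $3$-arc-transitive graph with a $4$-cycle is complete bipartite.
\end{proof}

\section{Groups of Lie type: unfaithful local action}\label{sec:unfaithful}

Throughout this section we assume Hypothesis \ref{hyp}, that $E$ is insoluble, and that $K\neq1$. We prove the following.

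\begin{prop}\label{prop:unfaithful}
If $T$ is of Lie type and is not isomorphic to an alternating group, then $\Gamma$ is as in Theorem \ref{thm:main}(b) or (c).
\end{prop}

We begin with the structure of $E$. Li, Seress and Song \cite{LiSS} have related results on the action of $K$ on $\Gamma(u)$.

\begin{lem}\label{lem:two}
The group $E$ has exactly two nonabelian composition factors. The socle of $E/\Rad(E)$ is the product of two simple groups, which are normalised by $A$ and interchanged by $g$, and $K$ covers exactly one of them. They are not of the form ${}^2\sB_2(r)$, ${}^3\sD_4(r)$ or $\PSU_3(r^2)$.
\end{lem}

\begin{proof}
Let $L=H/K$, a $2$-transitive group with point-stabiliser $L_u=A/K$. The group $K/(K\cap K')$ is isomorphic to a normal subgroup of $L_u$, so $L_u$ is insoluble by Lemma \ref{lem:basic}(iii). By the list of $2$-transitive groups \cite[Tables~7.3, 7.4]{Cam}, $L_u$ has exactly one nonabelian composition factor, and this is not of one of the three excluded forms.

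If $K$ is insoluble, the lemma follows because $K$ and $K'$ are normal in $A$ and commute modulo the soluble group $K\cap K'$. So suppose that $K$ is soluble. Then $\bar A=A/\Rad(A)\cong L_u/\Rad(L_u)$ is almost simple. By Lemma \ref{lem:basic}(ii) we have $\bar A=MM^g$, where $M$ is the image of a two-point stabiliser of $L$. The same list gives three cases.

(1) $L_u$ is almost simple. Then $K=\Rad(A)$ is normal in $E$, contrary to Lemma \ref{lem:basic}(i).

(2) $L$ is projective or affine, $\soc(\bar A)$ is $\PSL_m(r)$, $\PSp_m(r)$ or $\sG_2(r)$, and $M$ normalises a proper parabolic subgroup $P$ of $\soc(\bar A)$. Then $M$ is transitive on the conjugates of $P^g$. This is impossible, since some but not all of them share a Borel subgroup with $P$.

(3) $L$ is affine of degree $3^4$, $3^6$, $11^2$, $19^2$, $29^2$ or $59^2$, and $\soc(\bar A)$ is $\rA_5$ or $\PSL_2(13)$. For $d=3^4$ or $3^6$, the prime $5$ or $13$ respectively divides $|\bar A|$ but not $|M|$. In the other four cases $\bar A=\rA_5$ and $M$ is cyclic. So $\bar A\neq MM^g$.
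\end{proof}

\subsection{Parabolic subgroups}

\begin{lem}\label{lem:parabolic}
If $P=E\cap T$ is a parabolic subgroup, then $\Gamma$ is as in Theorem \ref{thm:main}(b) or (c).
\end{lem}

\begin{proof}
The group $P$ normalises each simple factor of its Levi quotient, so $P\leqslant A$ by Lemma \ref{lem:two}. Thus $T$ is transitive on edges but not on arcs. As $T_v\trianglelefteq H$ has at most two orbits on $\Gamma(v)$, it is transitive there. Hence $\Gamma$ is the bipartite coset graph of the parabolic subgroups $T_v$ and $T_u$, which generate $T$ and meet in $P$.

The sets of nodes deleted to define $T_v$ and $T_u$ are therefore disjoint, and they are interchanged by $g$. Their union is a single orbit of $G$ on the diagram, because $E$ is maximal. Such an orbit has size at most three, so it is a pair $\{i,i'\}$. In particular $T$ is untwisted, of type $\sA_n$, $\sD_n$, $\sE_6$, $\sB_2$, $\sG_2$ or $\sF_4$.

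The Levi subgroup of $P$ has exactly two nonabelian composition factors. This excludes $\sB_2$, $\sG_2$ and $\sD_n$. It excludes $\sE_6$, where the Levi subgroup has type $\sD_4$ or $\sA_1\sA_2\sA_1$. For $\sF_4$ it leaves only the two middle nodes, and $q$ is even as there is a graph automorphism.

For $T=\PSL_n(q)$, the vertices are the subspaces of dimensions $i$ and $n-i$, where $1<i<n/2$. The neighbours of an $i$-space correspond to the subspaces of codimension $i$ in a space of dimension $n-i$. A group of collineations is $2$-transitive on these only if $n-2i=1$.
\end{proof}

\subsection{Other maximal subgroups}

The remaining cases all fail for one reason.

\begin{lem}\label{lem:centraliser}
It is not possible that $E^\infty=N_1N_2$ for commuting quasisimple groups $N_1,N_2$ with $C_T(N_1)^\infty=N_2$.
\end{lem}

\begin{proof}
Suppose otherwise. By Lemma \ref{lem:two}, after interchanging $u$ and $v$ if necessary, $K^\infty=N_1$. Then $H$ normalises $N_1$, hence also $N_2$, and hence $E^\infty$. This contradicts Lemma \ref{lem:basic}(i).
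\end{proof}

\begin{lem}\label{lem:classical}
If $T$ is classical then $E\cap T$ is parabolic.
\end{lem}

\begin{proof}
Suppose not. Let $V$ be the natural module, of dimension $n$, with $n\geqslant7$ if $T$ is orthogonal. If $G$ involves a graph automorphism of $\Sp_4(2^f)$ or a triality automorphism, then no maximal subgroup has exactly two nonabelian composition factors \cite[Tables~8.14, 8.50]{BHRD}.

Otherwise, by Aschbacher's theorem, $E$ is almost simple or lies in one of the classes $\cC_1,\dots,\cC_8$ described in \cite[Chapter~4]{KL}. Members of $\cC_6$ have at most one nonabelian composition factor. So does every classical group other than $\mathrm{O}_4^+(r)$ with $r\geqslant4$.

In $\cC_1$ and $\cC_4$, the group $E$ normalises each of the classical factors in its type. Two interchanged composition factors must therefore both come from $\mathrm{O}_4^+(q)$ with $q\geqslant 4$. But the other factor is then insoluble too. In $\cC_2$ and $\cC_7$, the number of summands or tensor factors must be two. In $\cC_3$, $\cC_5$ and $\cC_8$, the type must be $\mathrm{O}_4^+$.

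Thus $E^\infty=N_1N_2$, where the quasisimple preimages $\hat N_1,\hat N_2$ act naturally on spaces $U_1,U_2$ and one of the following holds.
\begin{enumerate}
\item $E\in\cC_2$ and $V=U_1\oplus U_2$.
\item $E\in \cC_7$ and $V=U_1\otimes U_2$.
\item $E$ has type $\mathrm{O}_4^+(q^k)$ for some $k\geqslant1$, each $\hat N_i$ is $\SL_2(q^k)$, and $V$ is the tensor product of $U_1$ and $U_2$ over $\F_{q^k}$. (If $T=\PSU_4(q)$, scalars are then extended to $\F_{q^2}$.)
\end{enumerate}
As $\hat N_1$ is perfect, it is centralised by the preimage of $C_T(N_1)$. In (1) this preimage preserves $U_1=[V,\hat N_1]$ and $U_2=C_V(\hat N_1)$, so $C_T(N_1)\leqslant E$. In (2) and (3), Schur's lemma shows that it lies in $1\otimes\GL(U_2)$. It consists of isometries if $V$ carries a form, so its perfect residual is $\hat N_2$. In each case Lemma \ref{lem:centraliser} is contradicted.
\end{proof}

\begin{lem}\label{lem:exceptional}
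If $T$ is exceptional then $E\cap T$ is parabolic.
\end{lem}

\begin{proof}
Suppose not, and write $T=(\bG_\sigma)'$ with $\bG$ a simple adjoint algebraic group of characteristic $p$. The maximal subgroups of $G$ that are not almost simple are known \cite[Theorem~8]{LS03}; those of maximal rank are listed in \cite[Tables~5.1, 5.2]{LSS}. By Lemma \ref{lem:two}, we need only those with exactly two nonabelian composition factors, which are isomorphic and not of type ${}^2\sB_2(r)$, ${}^3\sD_4(r)$ or $\PSU_3(r^2)$.

We find that $E=N_G((\mathbf{X}_1\mathbf{X}_2)_\sigma\cap T)$, where $\mathbf{X}_1$ and $\mathbf{X}_2$ are commuting $\sigma$-stable simple subgroups and $(\bG,\mathbf{X}_1\mathbf{X}_2)$ is one of
\[
(\sG_2,\sA_1\tilde\sA_1),\quad (\sF_4,\sA_2\tilde\sA_2),\quad (\sF_4,\sB_2\sB_2),\quad (\sE_8,\sA_4\sA_4),\quad (\sE_8,\sD_4\sD_4),\quad (\sE_7,\sA_1\sA_1).
\]
Here $p=2$ in the third case and $p\geqslant5$ in the last. Let $N_i=((\mathbf{X}_i)_\sigma)^\infty$.

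In the last case, the weights of one factor on the $56$-dimensional module are all even and those of the other are all odd \cite[Table~10.2]{LS04}. So the double cover of $T$ splits over just one of $N_1$ and $N_2$, and they cannot be interchanged.

In the other cases $\mathbf{X}_1$ is generated by long root subgroups of $\bG$, and $C_\bG(\mathbf{X}_1)^\circ=\mathbf{X}_2$. Suppose that $N_1\neq\Sp_4(2)'$, so that $N_1$ is generated by long root elements. A long root element has the same centraliser as the root subgroup containing it. These root subgroups generate a connected $\sigma$-stable subgroup of $\mathbf{X}_1$ containing $N_1$, and comparing Sylow $p$-subgroups shows that this is $\mathbf{X}_1$. Hence $C_T(N_1)\leqslant C_\bG(\mathbf{X}_1)\cap T\leqslant E$, and $C_T(N_1)^\infty=N_2$.

If $N_1=\Sp_4(2)'$, the same conclusion holds because an element of order $5$ in $\sF_4(2)$ has centraliser $5\times\rS_6$. Again Lemma \ref{lem:centraliser} is contradicted.
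\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unfaithful}]
Combine Lemmas \ref{lem:parabolic}, \ref{lem:classical} and \ref{lem:exceptional}.
\end{proof}

\section{Classical groups: faithful local action}\label{sec:classical}

The main result of this section revises \cite[Theorem~2]{GK}.

\begin{prop}\label{prop:faithful}
Each row of Table \ref{tab:seven} gives an edge-primitive $3$-arc-transitive graph of valency $7$. Conversely, assume Hypothesis \ref{hyp}, that $K=1$, and that $T$ is classical and not isomorphic to an alternating group. Then $\Gamma\cong\Gamma(T,S)$ with $(T,S)$ as in Table \ref{tab:seven}.
\end{prop}

\begin{construction}\label{con:seven}
Let $T$ be a simple group with a subgroup $S\cong\rA_6$. The vertices of $\Gamma(T,S)$ are the subgroups of $T$ that are isomorphic to $\rA_7$ and contain a $T$-conjugate of $S$. Two vertices are adjacent if their intersection is a $T$-conjugate of $S$.
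\end{construction}

\begin{lem}\label{lem:seven}
Suppose that $E=N_{\Aut(T)}(S)$ is isomorphic to $\PGL_2(9)$, $\mathrm{M}_{10}$ or $\Aut(\rA_6)$, and is maximal in $G=TE$. Suppose also that $S$ lies in at least one and at most two subgroups $\rA_7$ of $T$. Then $\Gamma(T,S)$ is connected of valency $7$, and $G$ is primitive on its edges and transitive on its $3$-arcs. The vertex-stabiliser is $\rS_7$ if $E\cong\Aut(\rA_6)$, and $\rA_7$ otherwise.
\end{lem}

\begin{proof}
Let $S<X\cong\rA_7$. Then $A=N_E(X)$ lies in the subgroup $\rS_6$ of $\Aut(S)$, so $A\neq E$. Hence $S$ lies in exactly two subgroups $\rA_7$, namely $X$ and $X^g$ for $g\in E\setminus A$. Moreover $A=E\cap\rS_6$ has index two in $E$.

The edges thus correspond to the conjugates of $S$, and so are permuted primitively by $G$. The seven edges at $X$ correspond to the subgroups $\rA_6$ of $X$, and $N_G(X)=XA$. The graph is connected since $\langle X,E\rangle=G$.

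As $g\notin \rS_6$, the actions of $S$ on the other six edges at $X$ and on the other six edges at $X^g$ are inequivalent. So $S$ is transitive on the $36$ pairs of such edges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faithful}]
For $T=\mathrm{O'N}$ there are two classes of subgroups $\rA_7$, and $N_T(S)=S$ \cite{Atlas}. So $S$ lies in at most one member of each class, and it does lie in one by \cite[Example~4.2]{Lu}. Thus Lemma \ref{lem:seven} applies.

Now let $T$ be one of $\PSU_3(5)$, $\POmega_{10}^-(7)$ and $\PSL_6^\epsilon(q)$. By \cite[Tables~8.5, 8.6, 8.24--8.27, 8.68, 8.69]{BHRD}, a subgroup $S\cong\rA_6$ is the socle of a maximal subgroup of some almost simple group with socle $T$ precisely when $(T,S)$ is as in Table \ref{tab:seven}. In that case $E=N_{\Aut(T)}(S)$ is as stated, and it is maximal in $TE$.

In each case the representation of $\hat S$ extends to the corresponding cover of $\rA_7$, over the same field and preserving the same form. So $S$ lies in a subgroup $\rA_7$ of $T$.

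Up to $\Aut(\rA_7)$ there are two injections $S\to\rA_7$. For each of them, the character tables show that at most one projective representation of $\rA_7$ restricts to the given projective representation of $S$. Two overgroups $\rA_7$ that give the same injection are therefore conjugate by a projective transformation centralising $S$. They are equal by Schur's lemma. Thus Lemma \ref{lem:seven} applies.

For the converse, put $S=\soc(E)\cong\rA_6$ and $X=\soc(H)\cong\rA_7$, using Lemma \ref{lem:basic}(iv). By \cite[Lemma~4.1]{GK}, such subgroups exist only if $T$ is $\PSL_4(2)\cong\rA_8$ or one of the groups just considered. So $(T,S)$ is as in Table \ref{tab:seven}. Since $N_G(X)=XN_E(X)=H$, the map $w\mapsto\soc(G_w)$ is an isomorphism from $\Gamma$ to $\Gamma(T,S)$.
\end{proof}

\section{Exceptional groups: faithful local action}\label{sec:exceptional}

In this section we prove Theorem \ref{thm:exc}. Suppose that $G$ is a counterexample, with socle $T$, and let $S=\soc(E)<X\cong\rA_7$. Then $X\leqslant T$. Choose $g\in E$ inducing an automorphism of $S$ outside $\rS_6$.

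Unless $T$ has type $\sE_7$ or $\sE_8$, the maximal subgroups of $G$ are known; see \cite[Chapter~4]{Wil} and \cite{CrF4}. The socle $\rA_6$ occurs only for $T={}^2\sF_4(2)'$, whose order is prime to $7$. So $T=(\bG_\sigma)'$, where $\bG$ is adjoint of type $\sE_7$ or $\sE_8$ in characteristic $p$.

We use the modular methods of Craven \cite{CrAlt}, whose results already exclude $(\sE_7,p\leqslant 3)$ and $(\sE_8,p=5)$; our arguments cover these cases at little extra cost. The configurations that survive the character calculations are among those left open in \cite[Theorems~3, 4]{CrAlt}. For $\sE_7$ with $p=5$, subgroups $\rA_7$ are studied by other means in \cite{CrE7}. Standard facts on blocks, Brauer trees and the Green correspondence can be found in \cite{Ben}.

\subsection{Fixed points and traces}

Let $\g$ be the Lie algebra of $\bG$ and $n=\dim\g$. Let $\g^\circ$ be its nontrivial composition factor, which is self-dual. Thus $\g^\circ=\g$, unless $\bG=\sE_7$ and $p=2$, when $\dim\g^\circ=132$. For $\bG=\sE_7$, let $M$ be the $56$-dimensional module for the simply connected cover. We extend the automorphisms in $E$ to $\bG$, as products of inner and field automorphisms commuting with $\sigma$.

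\begin{lem}\label{lem:fixed}
We have $(\g^\circ)^S=0$. If $p\geqslant5$ then $C_\bG(S)=1$.
\end{lem}

\begin{proof}
If $S$ fixes a nonzero vector of $\g^\circ$, then by \cite[Propositions~4.5, 4.6]{CrPSL} it lies in a proper positive-dimensional subgroup that is stable under $\sigma$ and $E$. Then $E$ is one of the known maximal subgroups arising from such subgroups \cite{LS03,LS04,CST}. None of these has socle $\rA_6$.

Now let $p\geqslant5$, and suppose that the finite group $C=C_\bG(S)$ is nontrivial. Since $C\cap T=1$, we have $|C_\sigma|\leqslant2$. If $C_\sigma=1$ then $C$ is soluble by Rowley's theorem \cite{Row}. In either case $C$ contains a nontrivial elementary abelian $r$-group $C_0$ that is stable under $\sigma$ and $E$.

If $r=p$, let $\mathbf D$ be the parabolic subgroup attached to $C_0$ by the Borel--Tits theorem. Otherwise let $\mathbf D=C_\bG(C_0)^\circ$, whose index in $C_\bG(C_0)$ is a power of $r$. Then $\mathbf D$ is a proper connected subgroup that contains $S$ and is stable under $\sigma$ and $E$. By maximality $\mathbf D_\sigma\cap T\leqslant E$, so $S$ is a composition factor of $\mathbf D_\sigma$. But $\rA_6$ is not of Lie type in characteristic $p$.
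\end{proof}

Identify $X$ with $\Alt\{1,\dots,7\}$ and $S$ with the stabiliser of $7$. Put
\[
Y=\Alt\{1,\dots,5\},\quad R=\Alt\{1,2,3,4\},\quad F=O_2(R),\quad c=(5\,6\,7),\quad \tau=(1\,2)(6\,7).
\]
For $p$ odd, $N_\varepsilon$ denotes the eigenspace in a module $N$ of a fixed nontrivial character $\varepsilon$ of $F$. For $p\neq3$, $\omega$ denotes a primitive cube root of unity.

For $m\in\{2,4,5,6\}$ prime to $p$, let $\chi_m$ be the value of the Brauer character of $\g$ on an element of $X$ of order $m$, and let $D_m$ be the dimension of its centraliser. These elements are rational in $X$, so $\chi_m\in\mathbb Z$, and
\[
4D_4=n+\chi_2+2\chi_4,\qquad 5D_5=n+4\chi_5 .
\]
We need the following facts about semisimple classes \cite{CG}, which can also be read off from Kac coordinates.
\begin{itemize}
\item In $\sE_8$ we have $(\chi_2,D_2)=(24,136)$ or $(-8,120)$. Also $D_4\geqslant60$, with equality only if $(\chi_2,\chi_4)=(-8,0)$, and $D_4\geqslant66$ if $\chi_2=24$. Finally $D_5\geqslant48$, with equality only for centraliser $\sA_4\sA_4$.
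\item In $\sE_7$ we have $(\chi_2,D_2)=(25,79)$, $(5,69)$ or $(-7,63)$, and only the second class lifts to involutions. Also $D_4\geqslant33$, with equality only for the centralisers $\sA_1\sA_3\sA_3$ and $\sA_2\sA_4\sT_1$, where $(\chi_2,\chi_4)=(5,-3)$ and $(-7,3)$ respectively. Finally $D_5\geqslant27$, and so $D_5\geqslant29$ as $\chi_5\in\mathbb Z$.
\end{itemize}

\begin{lem}\label{lem:three}
Let $p\neq3$. All elements of order $3$ in $X$ have the same trace $\chi_3$ on $\g$. In $\sE_8$ they have centraliser $\sA_2\sE_6$, and $\chi_3=5$. In $\sE_7$ they have centraliser $\sA_2\sA_5$, trace $2$ on $M$, and $\chi_3=-2$.
\end{lem}

\begin{proof}
Let $U$ be a Sylow $3$-subgroup of $S$. Its nontrivial elements are conjugate in $E$, and therefore in $\bG$. As $U$ has rank two, it lies in a maximal torus. So we may regard $U$ as a subspace of $\Phi/3\Phi$, where $\Phi$ is the root lattice.

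The norm modulo $3$ is invariant under the Weyl group, so it takes a constant value $a$ on $U\setminus\{0\}$. The parallelogram law gives $2a=4a$, so $a=0$. Vectors of norm $0$ give the stated classes, and also the class with centraliser $\sE_6\sT_1$ in $\sE_7$. The latter has trace $-25$ on $M$, which would give $\dim M^U<0$.
\end{proof}

\subsection{Characteristics two and three}

\begin{lem}\label{lem:p2}
We have $p\neq2$.
\end{lem}

\begin{proof}
For $p=2$ the simple $S$-modules are $1,4_a,4_b,8_a,8_b$, and the last two are projective. Let $n_i$ be the number of composition factors of $\g^\circ$ of dimension $i$.

Suppose that the socle of $\g^\circ$ has $s$ summands of dimension $4$. The injective hull of each has four trivial factors, so $n_1\leqslant4s$ by Lemma \ref{lem:fixed}. The quotient of $\g^\circ$ by its socle has no trivial quotient. Also $H^1(S,4_a)$ and $H^1(S,4_b)$ have dimension one, and $H^1$ vanishes on the other simple modules. The long exact sequence of cohomology therefore gives $n_1\leqslant n_4-s$. Hence $4n_4\geqslant5n_1$.

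Now $n_1$ is the dimension of the fixed space of a Sylow $3$-subgroup. By Lemma \ref{lem:three} it is $32$ for $\sE_8$ and $12$ for $\sE_7$. An element of order $5$ has fixed space of dimension $n_1+2n_8$, which is at least $48$ or $28$ respectively. So $n_8\geqslant8$. Therefore $4n_4\leqslant152<160$ or $4n_4\leqslant56<60$, a contradiction.
\end{proof}

\begin{lem}\label{lem:p3}
We have $p\neq3$.
\end{lem}

\begin{proof}
Let $p=3$. The group $S$ is generated by elements of orders $2$ and $4$ with product of order $5$. So Scott's inequality \cite{Scott} and Lemma \ref{lem:fixed} give $D_2+D_4+D_5\leqslant n$. Hence $\chi_2=-8$ for $\sE_8$, and $\chi_2\neq25$ for $\sE_7$.

The group $X$ has one nonprincipal block. Its simple modules are $6$ and $15=\Lambda^2(6)$, and its Brauer tree is a line with vertices $6,21,15$. The module $6$ is a summand of the permutation module of degree $7$, so by Lemma \ref{lem:fixed} it is neither a submodule nor a quotient of $\g$. Thus the part of $\g$ in this block is the sum of a projective module and $b$ copies of $15$, for some $b$.

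Consider $C_X(c)=\langle c\rangle\times R$. By Nagao's theorem and Brauer's third main theorem, $c$ acts freely on $N_\varepsilon$ whenever $N$ lies in the principal block. On $15_\varepsilon$ it has Jordan blocks of sizes $3$ and $1$. So $b$ is the number of Jordan blocks of $c$ on $\g_\varepsilon$ of size less than $3$, and they all have size $1$.

For $\sE_7$ we have $\dim\g_\varepsilon=(133-\chi_2)/4\in\{32,35\}$, so $b\geqslant2$. For $\sE_8$ we have $\dim\g^F=56$, so $C_\bG(F)^\circ=\sD_4\sD_4$, and $\g_\varepsilon$ is a tensor product of two orthogonal modules of dimension $8$. Since $c$ preserves each eigenspace of $F$, it induces an inner automorphism of $\sD_4\sD_4$. So it acts on $\g_\varepsilon$ as $c_1\otimes c_2$, where $c_i\in\mathrm{SO}_8$ and $c_i^3=1$. Blocks of size $2$ occur in pairs, so each $c_i$ has at least two blocks of size less than $3$. The tensor product of two such blocks is not free, so $b\geqslant4$. In both cases $69b>n$.

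Let $\Lambda$ be the restriction of $15$ to $S$, which is the exterior square of the permutation module of degree $6$. It is a trivial source module, induced from a subgroup $\rS_4$ containing $3$-cycles, and has ordinary character $5_a+10$. Every summand has dimension divisible by $3$. So $\Lambda$ is indecomposable, with vertex generated by a $3$-cycle.

The twist $\Lambda^g$ has character $5_b+10$ and vertex $\langle c'\rangle$, where $c'=(1\,2\,3)(4\,5\,6)$. As $\Lambda$ is defined over $\F_3$, the restriction of $\g$ to $S$ has $b$ summands $\Lambda^g$. Now $N_X(\langle c'\rangle)\leqslant S$. So by the Burry--Carlson theorem, the $X$-module $\g$ has $b$ summands isomorphic to the Green correspondent $\Lambda'$ of $\Lambda^g$.

The module $\Lambda'$ is self-dual with trivial source. Its ordinary character is therefore real, vanishes at $c$ but not at $c'$, and is part of
\[
\mathrm{Ind}_S^X(5_b+10)=10+\overline{10}+14_b+35+15+21 .
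\]
The characters $15$ and $21$ vanish at $c'$, so $\Lambda'$ lies in the principal block. The values of $10+\overline{10}$, $14_b$ and $35$ at $c$ are $2$, $-1$ and $-1$, so all three occur. Thus $\dim\Lambda'=69$ and $69b\leqslant n$, a contradiction.
\end{proof}

\subsection{Characteristic five}

Let $p=5$. The simple $S$-modules are $1$, $8$ and the projective modules $5_a,5_b,10$. The simple $X$-modules, and their composition factors on $S$, are as follows.
\[
\begin{array}{c|ccccccc}
X&1&13&8&6&10,\,10^*&15&35\\ \hline
S&1&5_b,\,8&8&1,\,5_a&10&5_a,\,10&1,\,8^3,\,10
\end{array}
\]
The first four are the edges, in order, of a Brauer tree that is a line. The others are projective.

\begin{lem}\label{lem:p5a}
If $p=5$ then $\bG=\sE_7$, $\chi_2=-7$, and $\g=35^{\oplus3}\oplus10\oplus10^*\oplus8$ as an $X$-module.
\end{lem}

\begin{proof}
Let $n_1$ and $n_8$ be the multiplicities of $1$ and $8$ in the restriction of $\g$ to $S$. The projective covers of these modules have Loewy layers $1/8/1$ and $8/(1\oplus 8)/8$. Nonprojective indecomposable modules thus have Loewy length at most two. By Lemma \ref{lem:fixed}, every trivial factor of $\g$ must then lie in a summand that is the projective cover of $8$. Hence $n_8\geqslant3n_1$.

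Taking inner products with projective characters gives
\[
36n_1=n+9\chi_2+8\chi_3+18\chi_4,\qquad 360n_8=25n+45\chi_2-160\chi_3+90\chi_4 .
\]
So $45D_4\leqslant11n-20\chi_3$. For $\sE_8$ this gives $D_4\leqslant58$, which is false. For $\sE_7$ it gives $D_4=33$, $n_1=3$ and $n_8=10$.

Suppose that $(\chi_2,\chi_4)=(5,-3)$, so that $X$ lifts to the simply connected group. An element with centraliser $\sA_1\sA_3\sA_3$ has trace $0$ on $M$, and its square has trace $-8$. With Lemma \ref{lem:three}, this shows that $S$ has factors $10^4,8^2$ on $M$. So every $X$-factor of $M$ is $8$, $10$ or $10^*$, and the $S$-submodule $10^{\oplus4}$ is invariant under $X$. The same applies to every $E$-conjugate of $X$. These conjugates generate $T$, because $E$ is maximal, and this contradicts the irreducibility of $M$.

So $(\chi_2,\chi_4)=(-7,3)$. Now $5_a$ and $5_b$ have multiplicity $0$ in $\g$, so the $X$-factors of $\g$ are among $1,8,10,10^*,35$. There are no extensions between these, so $\g$ is semisimple and has no trivial factor. The values of $n_1$ and $n_8$ give the stated decomposition.
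\end{proof}

\begin{lem}\label{lem:p5}
We have $p\neq5$.
\end{lem}

\begin{proof}
Let $p=5$. We construct a nontrivial element of $C_\bG(X)$, contrary to Lemma \ref{lem:fixed}. Hats denote preimages in the simply connected group, so $\hat X=2.\rA_7$, $\hat R=\SL_2(3)$ and $\hat F=\mathrm{Q}_8$.

\emph{Step 1: a submodule of dimension four.} The faithful simple $\hat X$-modules are $4$, $4^*$, two of dimension $14$, and two projective modules of dimension $20$. Their traces on the two classes of elements of order $3$, with $3$-cycles first, are $(-2,1)$ in dimension $4$, $(2,-1)$ in dimension $14$, and $(-4,-1)$ or $(2,2)$ in dimension $20$. By Lemma \ref{lem:three}, the factors of $M$ therefore have dimensions $4,4,14,14,20$.

The Brauer tree is a star whose edges alternately have dimensions $4$ and $14$. So each indecomposable module in this block is uniserial, with factors alternately of these dimensions. Some summand of $M$ thus has a head or socle of dimension $4$. By self-duality, $M$ has a submodule $W$ of dimension $4$. Both $W$ and $S^2W$ are simple, and neither is self-dual.

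Let $\kappa$ be the Killing form. Define $\mu\colon S^2M\to\g$ by $\kappa(\mu(m,m'),l)=(lm,m')$ for $l\in\g$, where $(\,,)$ is the symplectic form on $M$. Then both $W$ and $\mu(S^2W)$ are totally isotropic.

\emph{Step 2: the centraliser of $R$.} By Lemma \ref{lem:p5a} we have $\chi_6=2$. The fixed spaces of $F$, $R$, $\langle R,\tau\rangle$ and $R\times\langle c\rangle$ on $\g$ have dimensions $28$, $8$, $3$ and $2$.

The connected centraliser of an involution of $F$ has type $\sA_7$, and the other involutions act on it as graph automorphisms. Hence $C_\bG(F)^\circ$ has type $\sD_4$, and $M=M_2\otimes\g^F$, where $M_2$ is the natural module of $\hat F$. The symplectic form is the tensor product of the forms on the two factors. So if $s,s'\in M_2$ are independent and $a,b\in\g^F$, then the projection of $\mu(s\otimes a,s'\otimes b)$ to $\g^F$ is a nonzero scalar times $[a,b]$.

The group $R/F$ acts on $\sD_4$ as a triality with $C_\bG(R)^\circ=\PGL_3$, so $\g^R=\fsl_3$. On $\PGL_3$, the element $c$ acts as a regular element of order $3$, and $\tau$ acts as an outer involution inverting it. In a suitable basis, $c$ acts as conjugation by $\diag(1,\omega,\omega^2)$, and $\tau$ as $a\mapsto-a^{\mathsf T}$.

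The group $\hat R$ acts on $M_2$ with determinant $1$. Since $3$-cycles have trace $-2$ on $W$, the restriction of $W$ to $\hat R$ is $M_2\oplus M_2$. So $W=M_2\otimes W_0$ with $W_0\leqslant\fsl_3$. Here $W_0$ is $\tau$-invariant, and $c$ has eigenvalues $\omega,\omega^2$ on it. Hence $W_0=\langle a,a^{\mathsf T}\rangle$, where $a$ has entries $a_1,a_2,a_3$ in positions $(2,1),(3,2),(1,3)$ and zeros elsewhere.

\emph{Step 3: an element acting as a scalar on $W$.} Isotropy of $W$ gives $\sum a_i^2=0$. The diagonal matrix $t=[a,a^{\mathsf T}]$ lies in $\mu(S^2W)$, so it is isotropic too, which gives $\sum a_i^4=0$. Thus $a_1^2,a_2^2,a_3^2$ are the three cube roots of a nonzero scalar.

After scaling $a$ and changing the signs of basis vectors, we have $(a_1,a_2,a_3)=(1,\omega^{\pm1},\omega^{\mp1})$. Let $x\in\PGL_3$ be a cyclic permutation matrix. It multiplies $a$ by a scalar. It commutes with transposition, so it multiplies $a^{\mathsf T}$ by the same scalar. Therefore $x$ acts on $W$ as a scalar, and $[x,\hat X]$ lies in the pointwise stabiliser $Z$ of $W$ in the simply connected group.

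\emph{Step 4: $Z$ is central.} The group $\hat X$ normalises $Z$, so $\g^Z$ and $M^Z$ are submodules. Also $\g^Z$ preserves $M^Z$, and $\mu(S^2M^Z)\leqslant\g^Z$. In particular $t\in\g^Z$.

The operator $\operatorname{ad}t$ has three distinct eigenvalues on each of the $\omega$- and $\omega^2$-eigenspaces of $c$ in $\fsl_3$. As all $a_i$ are nonzero, $M^Z$ contains $M_2\otimes b$ for every matrix $b$ with zero diagonal. Applying $\mu$ shows that $\g^Z$ contains $\fsl_3=\g^R$.

Each of $35$, $10$ and $10^*$ has nonzero $R$-fixed points, so $\dim\g^Z\geqslant125$. No noncentral element fixes a subspace of $\g$ of codimension $8$. Hence $Z$ is central, and $x$ centralises $X$.
\end{proof}

\subsection{Characteristic at least seven}

\begin{lem}\label{lem:large}
If $p\geqslant7$ then $\bG=\sE_8$, $p=7$ and $(\chi_2,\chi_3,\chi_4,\chi_5,\chi_6)=(-8,5,0,-2,1)$.
\end{lem}

\begin{proof}
Averaging over $S$ gives
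\[
0=360\dim\g^S=180(D_4+D_5)-80(n-\chi_3).
\]
For $\sE_7$ this says that $D_4+D_5=60$, which is too small. For $\sE_8$ it says that $D_4+D_5=108$. So $D_4=60$ and $D_5=48$, which gives $\chi_2$, $\chi_4$ and $\chi_5$.

An involution of trace $-8$ in $\sA_2\sE_6$ has centraliser $\sA_1\sT_1\sA_1\sA_5$ or $\sA_2\sD_5\sT_1$ in that group. Correspondingly $\chi_6=1$ or $37$. As $\langle Y,\tau\rangle\cong\rS_5$ has fixed space of dimension $(5+\chi_6)/6\leqslant\dim\g^Y=3$, we have $\chi_6=1$.

If $p>7$, then the elements of order $7$ have an integer trace $\chi_7$, since $\g$ is self-dual. But then $0=2520\dim\g^X=360+720\chi_7$, which is absurd.
\end{proof}

From now on $\bG=\sE_8$ and $p=7$. By Lemma \ref{lem:large}, the fixed spaces on $\g$ have the following dimensions.
\begin{equation}\label{eq:dims}
\begin{array}{cccccc}
F&R&\langle R,\tau\rangle&R\times\langle c\rangle&Y&\langle Y,\tau\rangle\\ \hline
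56&22&9&10&3&1
\end{array}
\end{equation}
These groups have order prime to $7$, so their connected centralisers are reductive of the same dimensions.

As before $C_\bG(F)^\circ=\sD_4\sD_4$. An automorphism of $\sD_4$ of order dividing $3$ has fixed points of dimension $28,16,14,10$ or $8$. So $R/F$ acts as a triality on both factors, and $C_\bG(R)^\circ=\sG_2\times\PGL_3$. Let $N_7$ be the $7$-dimensional module for $\sG_2$. Then
\[
\g^R=\g_2\oplus\fsl_3,\qquad \g_\varepsilon=(N_7\oplus1)\otimes\fsl_3 .
\]
Let $\kappa$ be the Killing form divided by $60$. Adding up traces shows that $\kappa$ restricts to $\frac12\tr(mm')$ on $\g_2$ and to $3\tr(mm')$ on $\fsl_3$, where the traces are taken in dimensions $7$ and $3$.

\begin{lem}\label{lem:J}
The group $J=C_\bG(Y)^\circ$ is isomorphic to $\PGL_2$. Its projections to $\sG_2$ and $\PGL_3$ act as the sixth and second symmetric powers of the natural module of $\SL_2$.
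\end{lem}

\begin{proof}
Fix a cocharacter $\lambda$ of $J$. For a $J$-module $N$, let $I(N)$ be half the sum of the squares of the weights of $\lambda$ on $N$. Put $i_1=I(N_7)/2$ and $i_2=I(\fsl_3)/6$. Then
\[
I(\g^R)=8i_1+6i_2,\qquad I(\g_\varepsilon)=16i_1+48i_2,\qquad I(\g)=60(i_1+3i_2).
\]
Let $Y_5$ be a subgroup of order $5$ in $Y$. Its centraliser $\sA_4\sA_4$ contains $J$. The Coxeter numbers of $\sA_4$ and $\sE_8$ are $5$ and $30$, so $I(\g^{Y_5})=I(\g)/6$.

The character identity $\mathrm{Ind}_{Y_5}^Y1+\mathrm{Ind}_R^Y1=\mathrm{Ind}_F^Y\varepsilon+2\cdot1_Y$ gives an isomorphism of $J$-modules
\begin{equation}\label{eq:iso}
\g^{Y_5}\oplus\g^R\cong\g_\varepsilon\oplus\g^Y\oplus\g^Y .
\end{equation}
It follows that $i_1=6i_2+I(\g^Y)$.

If $J$ were a torus, it would have a nontrivial cocharacter in the factor $\PGL_3$. This would have $i_1=I(\g^Y)=0<i_2$, a contradiction. So $J$ has type $\sA_1$. Taking $\lambda$ to be a coroot gives $i_1=6i_2+4$.

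Allowing for Frobenius twists, $i_2$ is $0$, $49^k$ or $4\cdot49^k$. A subgroup $\sA_1$ of $\sG_2$ either lies in a parabolic subgroup, in $\sA_2$ or in $\sA_1\tilde\sA_1$, or is maximal and irreducible on $N_7$ \cite{LS04}. So $i_1$ is either $49^j\delta+3\cdot49^l\delta'$ with $\delta,\delta'\in\{0,1\}$, or $28\cdot49^j$. Reducing modulo $49$ leaves $(i_1,i_2)=(4,0)$ or $(28,4)$.

In the first case the weights on $N_7$ are $\pm2$ and $0$. The weight $4$ then occurs in $\g_2$ but not on the right of \eqref{eq:iso}. So the second case holds, as required.
\end{proof}

\begin{lem}\label{lem:p7}
There is an element of order $3$ in $J$ that centralises $X$.
\end{lem}

\begin{proof}
All scalars below lie in a field of characteristic $7$.

\emph{Step 1: coordinates.} By \eqref{eq:dims}, $\tau$ acts on $J$ as an involution $j\in J$. Take a standard basis $e,h,f$ of $\g^Y$ such that $j$ fixes $h$ and negates $e$ and $f$. In $\fsl_3$ these act as
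\[
e=E_{12}+E_{23},\qquad h=\diag(2,0,-2),\qquad f=2(E_{21}+E_{32}),
\]
where the $E_{ik}$ are matrix units. The module $N_7$ has a basis $u_{-3},\dots,u_3$ with
\[
eu_i=(3-i)u_{i+1},\qquad hu_i=2iu_i,\qquad fu_i=(3+i)u_{i-1}.
\]
The $J$-invariant bilinear form and alternating trilinear form on $N_7$ are unique up to scalars, and so are $\sG_2$-invariant. A direct check shows that we may take
\[
\langle u_i,u_{-i}\rangle=1,\qquad \varphi(u_i,u_k,u_l)=(i-k)(k-l)(l-i)\quad\text{if }i+k+l=0,
\]
all other values being zero.

On $\sG_2$, the element $\tau$ agrees with $j$ on an irreducible subgroup, so it acts as $j$. Its fixed points there have dimension $6$. By \eqref{eq:dims}, $\tau$ therefore acts on $\PGL_3$ as an outer automorphism. This must be $y\mapsto(y^\dagger)^{-1}$, where $\dagger$ is reflection in the antidiagonal, since the two maps agree on $e,h,f$.

The element $c$ acts on $\sG_2\times\PGL_3$ as conjugation by some $(z,y)$, which is inverted by $\tau$. Its centraliser has dimension $10$. So $z$ has centraliser $\SL_3$, and $y$ may be taken to have eigenvalues $1,\omega,\omega^2$.

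The fixed space of $z$ on $N_7$ is spanned by a vector $w$ with $\langle w,w\rangle=1$, and $\SL_3$ is the stabiliser of $w$. As $j$ inverts $z$, we have $jw=-w$. Hence
\[
w=a_3u_3+a_1u_1+a_{-1}u_{-1}+a_{-3}u_{-3},\qquad 2a_3a_{-3}+2a_1a_{-1}=1.
\]
Also $y^\dagger=y$ and $\tr y=0$, so
\[
y=\begin{pmatrix}-\xi/2&\alpha&\rho\\ \beta&\xi&\alpha\\ \nu&\beta&-\xi/2\end{pmatrix}.
\]
The matrix $y^{-1}=y^2$ has the same shape, and we denote its entries by $\xi',\alpha',\beta',\rho',\nu'$.

\emph{Step 2: a linear relation.} Let $m,m'\in\g^Y$. The sum of the images of $m$ under six coset representatives of $Y$ in $S$ lies in $\g^S=0$. The group $Y$ is transitive on the five nontrivial cosets, and one of them contains $c\tau=(1\,2)(5\,6)$. So $\kappa(m,m')+5\kappa(c\tau m,m')=0$.

Define
\[
C(m,m')=\tfrac12\tr(zmz^{-1}m')\ \text{ on }N_7,\qquad B(m,m')=\tr(ymy^{-1}m')\ \text{ in dimension }3.
\]
The trace form of $N_7$ vanishes on $\g^Y$, since $\tr(h^2)=112=0$. Replacing $m$ by $jm$ in the relation above, we obtain
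\begin{equation}\label{eq:rel}
\begin{gathered}
C(h,h)+3B(h,h)=5,\qquad C(e,f)+3B(e,f)=1,\\
C+3B=0\ \text{ on }(e,e),\ (f,f),\ (e,h),\ (f,h).
\end{gathered}
\end{equation}

\emph{Step 3: the form $B$.} The central entries of $y^2=y^{-1}$, $y^{-2}=y$ and $yy^{-1}=1$ give
\begin{equation}\label{eq:y}
2\alpha\beta=\xi'-\xi^2,\qquad 2\alpha'\beta'=\xi-\xi'^2,\qquad \alpha\beta'+\beta\alpha'=1-\xi\xi' .
\end{equation}
Using the other entries of $yy^{-1}=1$ to eliminate $\rho,\nu,\rho',\nu'$, we find
\begin{align*}
B(h,h)&=-4,& B(e,e)&=4\beta\beta',& B(e,h)&=4(\beta\xi'-\xi\beta'),\\
B(e,f)&=2-4\xi\xi',& B(f,f)&=16\alpha\alpha',& B(f,h)&=8(\xi\alpha'-\alpha\xi').
\end{align*}
So if $\xi\xi'=0$, then \eqref{eq:y} yields
\begin{equation}\label{eq:B}
B(e,e)B(f,f)=B(e,h)B(f,h)=-16(\xi^3+\xi'^3).
\end{equation}

\emph{Step 4: the form $C$.} The map $m\mapsto mw$ identifies the orthogonal complement of $\fsl_3$ in $\g_2$ with $w^\perp$. It carries $\frac12\tr(mm')$ to $-\frac32\langle\,,\rangle$, as one sees by testing on a short coroot. Therefore $C(m,m')=-\frac32\langle(z-1)mw,m'w\rangle$ for $m,m'\in\g^Y$.

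On $w^\perp$ we have $z=-\frac12+\theta$, where $\theta$ is skew and $\theta^2=-\frac34=1$. The $\SL_3$-invariant alternating form $\langle\theta\,\cdot,\cdot\rangle$ is a multiple of $\varphi(w,\cdot,\cdot)$. The operator defined by $\varphi(w,\cdot,\cdot)$ has square $4$. Indeed this may be checked for any one unit vector, and $\varphi(u_0,u_i,u_{-i})=2i^3=\pm2$. Hence, for a fixed choice of sign,
\[
C(m,m')=4\langle mw,m'w\rangle\pm\varphi(w,mw,m'w).
\]

\emph{Step 5: solving the equations.} We have $\langle hw,hw\rangle=a_1a_{-1}-1$, so the first equation of \eqref{eq:rel} gives $a_1a_{-1}=0$. After conjugating by an element of $J$ that negates $h$, if necessary, we may assume that $a_{-1}=0$. Then $a_3a_{-3}=4$, and
\[
ew=2a_1u_2-a_{-3}u_{-2},\qquad fw=-a_3u_2+4a_1u_0,\qquad hw=-a_3u_3+2a_1u_1+a_{-3}u_{-3}.
\]
It follows that $C(e,f)=2$, and
\[
C(e,e)=5a_1a_{-3},\quad C(f,f)=a_1^2,\quad C(e,h)=\pm2a_1^2a_{-3},\quad C(f,h)=\mp3a_1 .
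\]
The second equation of \eqref{eq:rel} now gives $\xi\xi'=0$. By \eqref{eq:B} and the remaining equations,
\[
5a_1^3a_{-3}=C(e,e)C(f,f)=C(e,h)C(f,h)=a_1^3a_{-3}.
\]
So $a_1=0$. Then $\xi^3+\xi'^3=0$, and hence $\xi=\xi'=0$.

By \eqref{eq:y}, now $\alpha\beta=\alpha'\beta'=0$ and $\alpha\beta'+\beta\alpha'=1$. The $(1,2)$ and $(3,2)$ entries of $yy^{-1}$ give $\rho\beta'=\nu\alpha'=0$. So either $\alpha=\nu=0$ or $\beta=\rho=0$. In both cases $y$ is a monomial matrix that permutes the coordinates cyclically.

Let $x\in J$ be the element that multiplies each $u_i$ by $\omega^i$. It fixes $w=a_3u_3+a_{-3}u_{-3}$, and so commutes with $z$. Its image in $\PGL_3$ is $\diag(\omega,1,\omega^{-1})$, which commutes with $y$. Thus $x$ centralises $\langle Y,c\rangle=X$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:exc}}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
By Lemmas \ref{lem:p2}, \ref{lem:p3}, \ref{lem:p5} and \ref{lem:large}, a counterexample has $\bG=\sE_8$ and $p=7$. Then Lemma \ref{lem:p7} contradicts Lemma \ref{lem:fixed}.
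\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed graphs have the required properties by Lemma \ref{lem:examples} and Proposition \ref{prop:faithful}.

Conversely, we may assume Hypothesis \ref{hyp}, and by Proposition \ref{prop:soluble} we may assume that $E$ is insoluble. If $T$ is alternating or sporadic, then \cite[Theorem~1]{GK} lists five graphs. The only one with insoluble edge-stabiliser is the graph for $\mathrm{O'N}$ in Table \ref{tab:seven}.

So let $T$ be of Lie type and not isomorphic to an alternating group. If $K\neq1$, apply Proposition \ref{prop:unfaithful}. If $K=1$, then $T$ is classical by Lemma \ref{lem:basic}(iv) and Theorem \ref{thm:exc}, and Proposition \ref{prop:faithful} applies.
\end{proof}

\begin{rem}
In each row of Table \ref{tab:seven}, the group $TE$ is the full automorphism group of $\Gamma(T,S)$. To see this, apply the proof above to the full group. The number of edges is $|T:E\cap T|$, which is even or equal to $175$. The graphs of valency $7$ in (a)--(c) have an odd number of edges, different from $175$. So the socle $T^*\geqslant T$ of the full group also occurs in Table \ref{tab:seven}. Counting edges gives $|T^*:T|\leqslant4$, whence $T^*=T$ and the edge-stabiliser is $N_{\Aut(T)}(S)=E$.
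\end{rem}

\begin{thebibliography}{99}

\bibitem{Ben} D.~J. Benson, \emph{Representations and cohomology I}, Cambridge University Press, 1991.

\bibitem{BHRD} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, LMS Lecture Note Series 407, Cambridge University Press, 2013.

\bibitem{Cam} P.~J. Cameron, \emph{Permutation groups}, Cambridge University Press, 1999.

\bibitem{CG} A.~M. Cohen and R.~L. Griess, On finite simple subgroups of the complex Lie group of type $E_8$, \emph{Proc. Sympos. Pure Math.} 47 (1987), Part 2, 367--405.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CrAlt} D.~A. Craven, Alternating subgroups of exceptional groups of Lie type, \emph{Proc. London Math. Soc.} 115 (2017), 449--501; arXiv:1509.00534.

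\bibitem{CrPSL} D.~A. Craven, Maximal $\PSL_2$ subgroups of exceptional groups of Lie type, \emph{Mem. Amer. Math. Soc.} 276 (2022), no.~1355; arXiv:1610.07469.

\bibitem{CrF4} D.~A. Craven, The maximal subgroups of the exceptional groups $F_4(p^n)$, $E_6(p^n)$ and ${}^2E_6(p^n)$ and related almost simple groups, \emph{Invent. Math.} 234 (2023), 637--719; arXiv:2103.04869.

\bibitem{CrE7} D.~A. Craven, On the maximal subgroups of $E_7(q)$ and related almost simple groups, arXiv:2201.07081.

\bibitem{CST} D.~A. Craven, D.~I. Stewart and A.~R. Thomas, A new maximal subgroup of $E_8$ in characteristic $3$, \emph{Proc. Amer. Math. Soc.} 150 (2022), 1435--1448.

\bibitem{Gar} A. Gardiner, Arc transitivity in graphs, \emph{Quart. J. Math. Oxford} 24 (1973), 399--407.

\bibitem{GK} M. Giudici and C.~S.~H. King, On edge-primitive $3$-arc-transitive graphs, \emph{J. Combin. Theory Ser. B} 151 (2021), 282--306; arXiv:1910.06600.

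\bibitem{GL} M. Giudici and C.~H. Li, On finite edge-primitive and edge-quasiprimitive graphs, \emph{J. Combin. Theory Ser. B} 100 (2010), 275--298.

\bibitem{GFL5} S.-T. Guo, Y.-Q. Feng and C.~H. Li, The finite edge-primitive pentavalent graphs, \emph{J. Algebraic Combin.} 38 (2013), 491--497.

\bibitem{GFL4} S.-T. Guo, Y.-Q. Feng and C.~H. Li, Edge-primitive tetravalent graphs, \emph{J. Combin. Theory Ser. B} 112 (2015), 124--137.

\bibitem{HLL} H. Han, H.~C. Liao and Z.~P. Lu, On edge-primitive graphs with soluble edge-stabilizers, \emph{J. Aust. Math. Soc.} 114 (2023); arXiv:1906.09414.

\bibitem{Brauer} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, LMS Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{LiSS} C.~H. Li, \'A. Seress and S.~J. Song, $s$-Arc-transitive graphs and normal subgroups, \emph{J. Algebra} 421 (2015), 331--348.

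\bibitem{LZ} C.~H. Li and H. Zhang, The finite primitive groups with soluble stabilizers, and the edge-primitive $s$-arc transitive graphs, \emph{Proc. London Math. Soc.} 103 (2011), 441--472.

\bibitem{LSS} M.~W. Liebeck, J. Saxl and G.~M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, \emph{Proc. London Math. Soc.} 65 (1992), 297--325.

\bibitem{LS03} M.~W. Liebeck and G.~M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in \emph{Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003, 139--146.

\bibitem{LS04} M.~W. Liebeck and G.~M. Seitz, The maximal subgroups of positive dimension in exceptional algebraic groups, \emph{Mem. Amer. Math. Soc.} 169 (2004), no.~802.

\bibitem{Lu} Z.~P. Lu, On edge-primitive $2$-arc-transitive graphs, \emph{J. Combin. Theory Ser. A} 171 (2020), 105172; arXiv:1812.10880.

\bibitem{Row} P. Rowley, Finite groups admitting a fixed-point-free automorphism group, \emph{J. Algebra} 174 (1995), 724--727.

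\bibitem{Scott} L.~L. Scott, Matrices and cohomology, \emph{Ann. of Math.} 105 (1977), 473--492.

\bibitem{Weiss} R.~M. Weiss, Kantenprimitive Graphen vom Grad drei, \emph{J. Combin. Theory Ser. B} 15 (1973), 269--288.

\bibitem{Wil} R.~A. Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
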